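\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\Z{{\mathbb Z}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\title[The periodgon and the homoclinic disks]{Planarity of the periodgon and the $k^2$ homoclinic disks of the vector fields $\dot z=z^{k+1}+\eps_1z+\eps_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove for every $k\geq2$ the conjecture of Klime\v{s} and Rousseau that the periodgon of $\dot z=z^{k+1}+\eps_1z+\eps_0$ is a simple planar polygon outside an explicit slit in parameter space. We then show that the bifurcation diagram on the $3$-sphere of parameters is the union of a torus knot and of exactly $k^2$ embedded analytic disks, one for each choice of an attracting and a repelling separatrix of $\infty$. We also describe the region where the periodgon is convex. For large $k$, this region does not contain the parabolic parameters.
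\end{abstract}

\maketitle

\section{Introduction}

A parabolic point $\dot z=z^{k+1}$ needs $k$ parameters to be fully unfolded. The polynomial vector fields of the full unfolding are classified in \cite{DES,BD}, and those of a given combinatorial type form a cell \cite{DT}. But how does a family with fewer parameters cut through these cells? For one parameter the answer is due to Ch\'eritat and Rousseau \cite{CR}. For two parameters the model is
\begin{equation}\label{vf}
\dot z=P_\eps(z)=z^{k+1}+\eps_1z+\eps_0,\qquad \eps\in\C^2,\quad k\geq2.
\end{equation}

Klime\v{s} and Rousseau \cite{KR} studied \eqref{vf} through its \emph{periodgon}, a polygon whose sides are the periods of the singular points. Their main theorem \cite[Theorem 4.3]{KR} lists the types of bifurcations. The list contains a hypothetical case, (2)(e), which disappears if the periodgon has no self-intersection outside a slit in parameter space. They conjectured this \cite[Conjectures 4.1 and 6.1]{KR} and proved it for $k\leq3$, as well as in some regions of parameter space for all $k$. The question is raised again in \cite{R2}, and to our knowledge it has remained open. The global form of the surfaces of homoclinic bifurcations was known for $k=2$, by Rousseau \cite{R1}.

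We first prove the conjecture for all $k$ (Theorem~\ref{thm:planar}). The idea is to study the vertices of the periodgon rather than its sides. They are the values of a single Stieltjes integral at the vertices of a regular polygon, and the maximum principle shows that the two polygons have their vertices in the same order from left to right.

Planarity does not yet determine the homoclinic surfaces, because the periodgon need not be convex and its diagonals can appear and disappear. In a second step we show that each diagonal exists over a connected and simply connected set of parameters. This gives our main result, Theorem~\ref{thm:main}: the set where two given separatrices of $\infty$ coalesce is a single disk.

Along the way we show that convexity is lost at most once along each radius of the parameter disk (Theorem~\ref{thm:convex}). Hence there is no region of non-convexity detached from those found in \cite{KR}, which answers \cite[Conjecture 6.4]{KR}. On the other hand, the convexity at the parabolic point, suggested by the numerical evidence in \cite[Remark 6.5]{KR}, fails for large $k$.

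\section{Parameter space of the family \eqref{vf}}

\subsection{Normalizations}
We write $n=k+1$ and $\omega=e^{2\pi i/n}$. The change $z\mapsto Az$ replaces $\eps$ by $(A^k\eps_1,A^n\eps_0)$ and multiplies the time by $A^{-k}$. Using $A>0$, one restricts as in \cite{KR} to the sphere $\S^3$ given by
$$\eps_0=ks^ne^{i(\theta-n\alpha)},\qquad \eps_1=-n(1-s)^ke^{-ik\alpha},\qquad s\in[0,1].$$
Let
$$\tau=\frac{(\eps_0/k)^k}{(-\eps_1/n)^n}=\Big(\frac s{1-s}\Big)^{kn}e^{ik\theta}.$$
A double root occurs exactly on the $(k+1,k)$-torus knot $\Sigma_\Delta=\{\tau=1\}$. The \emph{slit} is
$$\Sigma=\{\tau\in[0,1]\}=\{s\in[0,\tfrac12],\ \theta\in\tfrac{2\pi}k\Z\}.$$

For $\eps_0\neq0$, put $\eps_0=b^n$, $\eps_1=-cb^k$ and $z=bZ$. Then \eqref{vf} becomes
$$\dot Z=b^kp_c(Z),\qquad p_c(Z)=Z^n-cZ+1.$$
The pair $(b,c)$ is defined up to $(b,c)\mapsto(\omega b,\omega c)$. We have $\tau=(c_*/c)^n$, where $c_*=nk^{-k/n}$ is the minimum of $w(Z)=Z^k+1/Z$ on $\R^+$. Let $I=[c_*,\infty)$. The complement of $\Sigma$ corresponds to the star-shaped domain
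$$\Omega=\C\smallsetminus\textstyle\bigcup_j\omega^jI.$$

\subsection{The polygon $\Pi(c)$}
The polynomial $p_c$ has a root on $\omega^j\R^+$ if and only if $\omega^jc\in I$. Hence
\begin{equation}\label{G}
G(c)=c\int_0^\infty\frac{dZ}{p_c(Z)}=\int_0^\infty\frac{c}{w(Z)-c}\,\frac{dZ}Z
\end{equation}
is holomorphic on $\C\smallsetminus I$. For $j\in\Z_n$ with $\omega^jc\notin I$ we set
$$V_j=G(\omega^jc)=c\int_0^{\omega^j\infty}\frac{dZ}{p_c(Z)}.$$
If $V_j$ and $V_{j+1}$ are defined then, by continuity from $c=0$, there is exactly one root $Z_j$ between the rays $\omega^j\R^+$ and $\omega^{j+1}\R^+$. Let $v(c)=p_c'(Z_0)/c$ be the normalized eigenvalue at $Z_0$. The residue theorem gives
\begin{equation}\label{side}
V_{j+1}-V_j=-\frac{2\pi i\,c}{p_c'(Z_j)}=-\frac{2\pi i}{v(\omega^jc)}.
\end{equation}

We call $\Pi(c)$ the polygon $V_0V_1\dots V_k$. Up to a similarity and the direction of travel, it is the \emph{ad hoc periodgon} of \cite{KR}. At $c=0$ it stands for the regular polygon $\lim_{c\to0}\Pi(c)/c$. If $c\notin\Omega$, one vertex is undefined and we omit it from $\Pi(c)$. A \emph{diagonal} is a segment between two vertices whose interior lies in the interior of the polygon.

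\section{Homoclinic loops and the periodgon}\label{sec:loops}

The point $\infty$ has $k$ repelling and $k$ attracting separatrices. The vector field is structurally stable when its roots are simple and no two separatrices coalesce in a homoclinic loop.

A \emph{connection} of $P$ is a homoclinic loop $\gamma$ of some rotated vector field $e^{i\beta}P$, and its \emph{period} is $\int_\gamma dz/P$. It is determined by the direction in which it leaves $\infty$. If it has $d$ roots on its right, counted with multiplicity, then by the argument principle the region on its right has opening $(2d-1)\pi/k$ at $\infty$.

We use the following facts from \cite[Section 3.1]{KR}; see also \cite{KR2}, and \cite{T} for the language of translation surfaces.
\begin{itemize}
\item A simple root is a center of some rotated vector field. Its basin, the \emph{periodic domain}, is bounded by connections. There is a single one exactly when some connection separates this root from all the others.
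\item Call $P$ \emph{generic} if all its roots are simple and have a single loop. The complement of the periodic domains is then a flat $n$-gon in the coordinate $\int dz/P$, the \emph{periodgon}. The connections are its sides and diagonals. The non-generic parameters form the \emph{bifurcation locus of the periodgon}.
\item The polynomial $Z^n+1$ is generic, and its loops have the same circular order as its roots.
\end{itemize}

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item A connection of $P_\eps$ has a continuation to all nearby parameters, and its period is holomorphic.
\item Let $\eps'\to\eps$ along a sequence, and let $\gamma'$ be connections of $P_{\eps'}$ with periods $T'\to T$, whose initial directions converge. Then $P_\eps$ has a connection $\gamma$ with the limit initial direction and with period $\rho T$, where $0<\rho\leq1$. If $\rho=1$, then $\gamma'$ is the continuation of $\gamma$. If $\rho<1$ and the $P_{\eps'}$ are generic, then vertices of their periodgons converge to an interior point of the limit of the segments representing $\gamma'$.
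\end{enumerate}
\end{lemma}

\begin{proof}
Near $\infty$, the time $\int_\infty^zdz/P_\eps$ is the $k$-th power of a local coordinate depending holomorphically on $\eps$. In particular the periods are locally bounded away from $0$.

(1) Follow the perturbed solution along the original segment of complex time until it has come back to this chart. It then reaches $\infty$ at a nearby complex time, holomorphic in the parameter. The straight segment to that time gives the continuation.

(2) The $\gamma'$ are separatrices of $T'P_{\eps'}$ which return to $\infty$ at time $1$. They converge to a separatrix $\gamma$ of $TP_\eps$ for as long as the latter stays finite. So $\gamma$ returns to $\infty$ at a time $\rho\leq1$. If $\rho=1$, we are in the situation of (1). If $\rho<1$, the continuation of $\gamma$ leaves $\infty$ at an angle with $\gamma'$ which tends to $0$. No periodic domain fits in this angle. Hence the continuation starts at the same vertex as $\gamma'$, and it ends at the required vertex.
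\end{proof}

\section{The bifurcation diagram of \eqref{vf}}

\subsection{The slit}

\begin{theorem}\label{thm:planar}
For $c\in\Omega$, the polygon $\Pi(c)$ has no self-intersection, $p_c$ is generic, and its periodgon is $\Pi(c)/c$. The bifurcation locus of the periodgon of \eqref{vf} is exactly $\Sigma$.
\end{theorem}

This is the content of Conjectures 4.1 and 6.1 of \cite{KR}. (In the first of them, $\frac\pi k\Z$ should be read as $\frac{2\pi}k\Z$, as in the text around it.) The proof is in Section~\ref{sec:shape}.

\subsection{The surfaces of homoclinic bifurcations}
For $\mu,\nu\in\Z_k$, let $H_{\mu\nu}\subset\S^3$ be the set where the $\mu$-th repelling and the $\nu$-th attracting separatrices of $\infty$ coalesce. For $2\leq d\leq k-1$, let
$$U_d=\{c\notin I\cup\omega^{-d}I:\ [V_0,V_d]\text{ is a side or a diagonal of }\Pi(c)\}.$$

\begin{theorem}\label{thm:main}
For every $k\geq2$, the bifurcation diagram of \eqref{vf} is the cone over the union of the knot $\Sigma_\Delta$ and of the $k^2$ sets $H_{\mu\nu}$.
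\begin{enumerate}
\item Each $H_{\mu\nu}$ is an embedded real analytic surface homeomorphic to an open disk. It is transverse to the circles on which only $\alpha$ varies, and it meets the circle $\eps_1=0$ exactly once.
\item After rescaling so that the loop has period $1$, the $2k$ disks on which it surrounds a single center are parametrized by
\begin{equation}\label{disk1}
\eps=(\lambda-nz^k,\ kz^n-\lambda z),\qquad \lambda=\pm2\pi i,\quad z^k/\lambda\notin(-\infty,0].
\end{equation}
The other $k(k-2)$ disks are parametrized by
\begin{equation}\label{diskd}
\eps=(-cb^k,\ b^n),\qquad b^k=\frac{G(\omega^dc)-G(c)}c,\quad c\in U_d,\quad 2\leq d\leq k-1.
\end{equation}
\item At a point of $\overline{H_{\mu\nu}}\smallsetminus(H_{\mu\nu}\cup\Sigma_\Delta)$, the separatrices $\mu$ and $\nu$ belong to two distinct homoclinic loops.
\item The bifurcations (2)(e) of \cite[Theorem 4.3]{KR}, which come from a bifurcation of the periodgon outside $\Sigma$, do not occur.
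\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:planar}, Proposition~\ref{prop:slit} and Theorem~\ref{thm:U}, which are proved below. Part (4) follows from Theorem~\ref{thm:planar}. The period of a loop is a sum of residues, hence locally bounded outside $\Sigma_\Delta$. So (3) follows from Lemma~\ref{lem:limit}(2), applied at both ends of the loop.

Near a point of $H_{\mu\nu}$, continue the loop as a connection of period $T$. If $T$ is real, the parameter lies in $H_{\mu\nu}$. Otherwise the connection divides the plane and the flow crosses it transversally. The separatrix $\mu$ starts on the side which the flow enters, and $\nu$ ends on the other side, so they do not coalesce. Thus $H_{\mu\nu}$ is locally given by $\arg T=0$. Since $\partial_\alpha\arg T=k$, it is an embedded analytic surface with the stated transversality.

Consider now the pairs $(\eps,\gamma)$, where $\gamma$ is a homoclinic loop of $P_\eps$ of period $1$ with $d$ roots on its right. We claim that for each $d\in\{1,\dots,k\}$ they are parametrized continuously and bijectively by $k$ disks.

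Let $d=1$ or $d=k$. Then $\gamma$ surrounds a center $z$ with eigenvalue $\lambda=-2\pi i$, resp. $2\pi i$, so $\eps$ is given by the formula in \eqref{disk1}. By Theorem~\ref{thm:planar} and Proposition~\ref{prop:slit}, this center has a single loop unless $-\lambda/\eps_1\in[-1,0)$, that is, unless $z^k/\lambda\leq0$. The remaining values of $z$ form $k$ sectors.

Let $2\leq d\leq k-1$. By the same two results, $\eps_0\neq0$ and $\gamma$ is a side or a diagonal $[V_j,V_{j+d}]$ of $\Pi(c)$, and every such segment is a connection. Exactly one of the $n$ choices of $(b,c)$ makes $j=0$. So the pairs are parametrized by \eqref{diskd}. As $V_d\neq V_0$, this is a $k$-fold covering of $U_d$, and by Theorem~\ref{thm:U} it consists of $k$ disks.

On each of these $k^2$ disks the label $(\mu,\nu)$ of $\gamma$ is constant, and $\eps_1$ vanishes once. The label determines $d$, through the opening $(2d-1)\pi/k$. For fixed $d$, the rotation $z\mapsto e^{2\pi i/k}z$ permutes the $k$ disks cyclically and shifts the label. Hence each label belongs to exactly one disk. The surface $H_{\mu\nu}$ is thus the image of a disk by a continuous bijection, which is a homeomorphism by invariance of domain.
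\end{proof}

\section{The movement of the eigenvalues}

Write $c=re^{i\phi}$ with $r>0$, and $x=cZ_0=1+Z_0^n$. Then
\begin{equation}\label{v}
k-v=\frac nx,\qquad 1+v=\frac{nZ_0^n}x,\qquad (1+v)\Big(1-\frac vk\Big)^k=\tau.
\end{equation}
If $v$ is real, then $Z_0^n<0$, so $c\in e^{-i\pi/n}\R$. For small $c$ we have $x\sim ce^{i\pi/n}$. By connectedness,
\begin{equation}\label{sign}
\Im v>0\quad\text{for }-\tfrac\pi n<\phi<\pi-\tfrac\pi n,
\end{equation}
and $\Im v<0$ on the opposite half-plane. In the range \eqref{sign}, the angles $\psi=\arg v$, $\xi=\arg x=-\arg(k-v)$ and $\arg(1+v)$ lie in $(0,\pi)$. Since $\phi=\xi-\arg Z_0$, we get
\begin{equation}\label{phi}
n\phi=k\xi-\arg(1+v).
\end{equation}

Let $y=1/\bar v$, which also has argument $\psi$, and let $q=q(y)=(1+y)(ky-1)$. Thus
\begin{equation}\label{q}
\Re q=(1+\Re y)(k\Re y-1)-k(\Im y)^2,\qquad \Im q=(2k\Re y+k-1)\Im y.
\end{equation}
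Differentiating \eqref{v} gives $c\,dv/dc=(1+v)(k-v)/v$. Equivalent forms of this and of \eqref{v} appear in \cite[Section 6]{KR}. It follows that
\begin{gather}
\partial_\phi y=iyq,\qquad r\partial_ry=-yq,\qquad \partial_\phi\psi=\Re q,\qquad\partial_\phi\log|v|=\Im q,\label{d1}\\
\partial_\phi v=i(k-v)(1+\bar y),\qquad \partial_\phi\Re v=\Im v+k\Im y,\label{d2}\\
\partial_\phi\xi=1+\Re y,\qquad \partial_\phi\log|1+v|=-k\,\partial_\phi\log|k-v|=k\Im y.\label{d3}
\end{gather}

\begin{lemma}\label{lem:arc}
Fix $r$, and let $\phi$ vary in $J=(0,\pi-\frac\pi n)$.
\begin{enumerate}
\item We have $|1+v|>|1-v/k|$, or equivalently $2k\Re y+k-1>0$.
\item The quantities $|v|$, $\Re v$ and $\xi$ increase, and $|k-v|$ decreases.
\item The set $N=\{\phi\in J:\partial_\phi\psi\geq0\}$ is an interval, possibly empty, and $\Re y>1/k$ on $N$.
\item If $N$ has a left endpoint $\phi_-\in J$, then $\psi(\phi_-)>\pi/4$ and $|\tau|>1$.
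\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $|1+v|\leq|1-v/k|$. Then $\Re v<0$, so $\xi<\pi/2$. From $\Im v=|k-v|\sin\xi=|1+v|\sin\arg(1+v)$ we get $k\sin\xi\leq\sin\arg(1+v)\leq1$. Hence $k\xi\leq\pi/2$ and $\sin k\xi<\sin\arg(1+v)$. By \eqref{phi}, $\phi<0$, a contradiction.

(2) This follows from (1) and \eqref{q}--\eqref{d3}.

(3) By (1) and \eqref{q}, $\Re q\geq0$ implies $\Re y>1/k$. So the zeros of $\Re q$ lie on one half-branch $\mathcal B$ of a hyperbola, along which $|y|$ and $\Im q$ increase with $\Re y$. By (2), $\Re y$ strictly decreases from one zero to the next. Since $yq'(y)=2q+2-(k-1)y$, at a zero we have
$$\partial_\phi\Re q=\big((k-1)\Re y-2\big)\Im q.$$
A gap in $N$ would have $(k-1)\Re y\leq2$ at its left end and $(k-1)\Re y\geq2$ at its right end, which is impossible.

(4) At $\phi_-$ we have $(k-1)\Re y\geq2$. So $k\Re(y^2)=1-(k-1)\Re y<0$, and $\psi>\pi/4$. Now view $\tau$ as a function of $y$ through \eqref{v}, and let $y$ go from this point to $\infty$ along $\mathcal B$. We have
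$$d\log\bar\tau=\frac{n\,dy}{yq}=\frac n{yq'(y)}\,\frac{dq}q,$$
with $dq/q>0$ and $\Re(yq'(y))<0$. Therefore $|\tau|$ decreases, and its limit is $1$.
\end{proof}

\section{The shape of the periodgon}\label{sec:shape}

We use the maximum principle in Lindel\"of's form: a bounded harmonic function on a subdomain of a half-plane is nonpositive if its upper limit is nonpositive at all but finitely many boundary points.

\subsection{The order of the vertices}

\begin{proposition}\label{prop:order}
Let $c\neq0$ and $c_j=\omega^jc$. Whenever the vertices are defined, $\Im V_j$ has the sign of $\Im c_j$, and $\Re(V_j-V_l)$ has the sign of $\Re(c_j-c_l)$.
\end{proposition}

\begin{proof}
Put $X(c)=cG'(c)$. By \eqref{G},
\begin{equation}\label{X}
\Im G=\Im c\int_0^\infty\frac{w}{|w-c|^2}\frac{dZ}Z,\qquad X=\int_0^\infty\frac{wc}{(w-c)^2}\frac{dZ}Z.
\end{equation}
This gives the first assertion.

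The function $u(\phi)=\Re G(re^{i\phi})$ is even, and $u'=-\Im X$. By \eqref{side} and \eqref{sign}, applied at $\phi=t-\frac\pi n$,
\begin{equation}\label{u}
u(\tfrac\pi n+t)<u(\tfrac\pi n-t)\qquad\text{for }0<t\leq\tfrac\pi n,
\end{equation}
where $t=\frac\pi n$ is allowed only if $r<c_*$. Letting $t\to0$ shows that $\Im X\geq0$ on the ray $\phi=\frac\pi n$. On the ray $\phi=\pi$ we have $\Im X=0$.

Between these rays, $|w-c|\geq\max(w,r)\sin\frac\pi n$. So $|X|$ is at most a constant times $\int_0^\infty\min(\frac wr,\frac rw)\frac{dZ}Z$. This is bounded independently of $r$, because $w$ is within a factor $2$ of $\max(Z^k,1/Z)$. As $X$ is not constant, the maximum principle gives $\Im X>0$ in the open sector. Thus $u$ is strictly decreasing on $[\frac\pi n,\pi]$.

This orders all the vertices with $|\arg c_j|\geq\frac\pi n$. At most one vertex remains, with $|\arg c_j|=\frac\pi n-t$. The next smallest value of $|\arg c_l|$ is then $\frac\pi n+t$, and \eqref{u} concludes.
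\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $c\in\Omega\smallsetminus\{0\}$, and suppose $V_l\in[V_j,V_{j+1}]$ with $l\neq j,j+1$. By Proposition~\ref{prop:order}, $\Re c_l$ lies between $\Re c_j$ and $\Re c_{j+1}$. This is impossible if the open arc from $c_j$ to $c_{j+1}$ meets $\R$. Otherwise the closed arc lies in the closed upper half-plane, say. It contains $\bar c_l$ and not $c_l$, so $\Im V_l<0$. But $\Im V_j\geq0$ and $\Im V_{j+1}\geq0$, a contradiction.

A continuous family of simple polygons can only cease to be simple when a vertex falls on a side not adjacent to it. Since $\Pi(0)$ is regular, $\Pi(c)$ is simple and positively oriented for all $c\in\Omega$.

Consider the set of $c\in\Omega$ for which $p_c$ is generic with loops in the order $Z_0,\dots,Z_k$. On this set, the boundary of the periodgon projects onto that of $\Pi(c)/c$ by \eqref{side}, so the projection is injective by the argument principle. The set contains $0$ and is open by Lemma~\ref{lem:limit}(1). It is closed in $\Omega$ by Lemma~\ref{lem:limit}(2), because no vertex lies inside a side. Hence it is all of $\Omega$. The next proposition shows that no point of $\Sigma$ is generic.
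\end{proof}

\subsection{The connections on the slit}
For $c>c_*$, let $Z_-<Z_+$ be the two positive roots of $p_c$.

\begin{proposition}\label{prop:slit}
\begin{enumerate}
\item For $c\in I$, the connections of $p_c$ are the sides and diagonals of $\Pi(c)=V_1\dots V_k$ and, if $c>c_*$, a loop around $Z_+$.
\item For $\eps_0=0\neq\eps_1$, the connections are $k$ loops, one around each nonzero root.
\item On $\Sigma$, a simple root $z$ has several loops if and only if $-P_\eps'(z)/\eps_1\in[-1,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{prop:order}, $\Pi(c)$ is a simple polygon symmetric with respect to $\R$, with rightmost side $[V_k,V_1]$. (It is a segment if $k=2$.) For $c'\in\Omega$ near $c$, the vertex $V_0$ is to the right of $V_1$ and $V_k$, which are to the right of all the others. So $\Pi(c')$ is the polygon $V_1\dots V_k$ with the triangle $V_kV_0V_1$ attached.

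If $c=c_*$, let $c'$ increase to $c$; then $V_0\to\infty$ by \eqref{G}. If $c>c_*$, let $c'\to c$ with $\Im c'>0$. Then $Z_0\to Z_+$ and $v(c')$ has a positive limit. So $V_0$ tends to a point vertically above $V_1$, and the angle at $V_0$ tends to $0$. By Lemma~\ref{lem:limit}(2), the sides and diagonals of $\Pi(c)$ are connections, and so is the limit of $[V_0,V_1]$ if $c>c_*$.

Conversely, a connection of $p_c$ continues to a side or a diagonal of $\Pi(c')$. If $V_0$ is not one of its ends, the limit segment lies in $\Pi(c)$. If $V_0$ is one of its ends, then $c>c_*$ and the limit is vertical, so the segment is $[V_0,V_1]$ or $[V_k,V_0]$. Moreover the limit segment has no vertex in its interior: its part up to the first such vertex would be a shorter connection with the same initial direction. This excludes $[V_k,V_0]$ and leaves the stated list.

Note that for $j,l\neq0$ the connection $[V_j,V_l]$ has on its right the roots between the rays $\omega^j\R^+$ and $\omega^l\R^+$. So it continues to $[V_j,V_l]$ on both sides of $I$.

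(2) We may take $P=z^n-z$. Then $\zeta=z^k$ satisfies $\dot\zeta=k\zeta(\zeta-1)$. So the periodic domains are the components of $\{\Re z^k\neq\frac12\}$, and no connection enters a periodic domain.

(3) By (1) and (2), the simple roots with several loops are $Z_-$, and $z=0$ when $\eps_0=0$. The number $v=-P'_\eps(z)/\eps_1$ equals $p_c'(Z)/c$ when $\eps_0\neq0$, and it solves the last equation of \eqref{v}. It is $-1$ exactly for $z=0$, and it lies in $(-1,0)$ for $Z_-$. No other root has such a value, because $(1+v)(1-v/k)^k$ increases from $0$ to $1$ on $[-1,0]$, and $v=k-n/(cZ)$ determines $Z$.
\end{proof}

\subsection{The region of convexity}
Let $0\leq\phi\leq\pi$ and $c\notin I\cup\omega I$. By \eqref{side}, the exterior angle at the vertex $G(c)$ is
$$\kappa(c)=\psi(\bar\omega c)-\psi(c).$$
Here $\psi$ is taken continuous along rays, with $\psi(re^{i\phi})\to\pi-\frac\pi n-\phi$ as $r\to0$. In particular $\kappa\to2\pi/n$. The vertices with $\phi<0$ are deduced by conjugation.

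\begin{lemma}\label{lem:kappa}
If $\kappa(c)=0$, then $\frac{2\pi}n<\phi<\pi-\frac\pi n$ and $\partial_r\kappa<0$. Hence $\kappa>0$ outside this sector, and on each ray inside it $\kappa$ changes sign at most once, from positive to negative.
\end{lemma}

\begin{proof}
Let $v_-=v(\bar\omega c)$ and $v_+=v(c)$. They are distinct solutions of the last equation of \eqref{v}, with the same argument $\psi$. By \eqref{sign}, this forces $\frac\pi n<\phi<\pi-\frac\pi n$.

Suppose $\phi\leq\frac{2\pi}n$. Any $v$ with $\Re v\geq0$ and $\Im v>0$ satisfies
$$k\xi\geq k\arctan(\Im v/k)>\arctan\Im v\geq\arg(1+v).$$
So \eqref{phi} gives $\Re v_-<0$. Then $\Re v_+<0$, and Lemma~\ref{lem:arc}(1) gives $|\tau|>1$. But along the ray $v=te^{i\psi}$, the function $\log|(1+v)(1-v/k)^k|$ starts at $0$, and its derivative has the sign of $t^2-(k-1)t\cos\psi-k\cos2\psi$, which increases with $t$. So it takes each positive value only once, a contradiction.

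Thus $\phi-\frac{2\pi}n$ and $\phi$ are in $J$. By Rolle's theorem, $N$ has a point between them. Lemma~\ref{lem:arc} then gives $\Re v_+>0$ and $|v_-|<|v_+|$. By \eqref{d1} and \eqref{q},
$$r\partial_r\kappa=\Im q(1/\bar v_+)-\Im q(1/\bar v_-)<0.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:convex}
\begin{enumerate}
\item There is a continuous function $s_*(\theta)\in[0,1)$ of $\theta\notin\frac{2\pi}k\Z$ such that, for $s>0$, the periodgon is convex if and only if $s\geq s_*(\theta)$. Moreover $s_*(\theta)>0$ if and only if $\operatorname{dist}(k\theta,2\pi\Z)<(k-2)\frac\pi2$.
\item For all sufficiently large $k$, the periodgon $\Pi(c_*)$ at the parabolic point is not convex.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $r$ decreases with $s$, Lemma~\ref{lem:kappa} gives $s_*$. The strictly convex polygons correspond to $s>s_*$ and the non-convex ones to $0<s<s_*$. Both conditions are open, so $s_*$ is continuous.

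Let $r\to\infty$ with $\phi\in J$. Then $v\to k$ by Lemma~\ref{lem:arc}(1), and $\xi\to n\phi/k$ by \eqref{phi}. So $\psi=(|\tau|/n)^{1/k}(\sin\frac{n\phi}k+o(1))$. In the sector of Lemma~\ref{lem:kappa} this yields
$$\kappa=-2(|\tau|/n)^{1/k}\Big(\sin\tfrac\pi k\cos\tfrac{n\phi-\pi}k+o(1)\Big).$$
The set of $\phi$ for which $\kappa$ takes negative values is open, hence it is given by $2\pi<n\phi<(k+2)\frac\pi2$. Finally, the smallest of the numbers $n|\arg c_j|$ exceeding $2\pi$ is $2\pi+\operatorname{dist}(k\theta,2\pi\Z)$.

(2) The equation $(1+v)e^{-v}=1$ has infinitely many roots in the upper half-plane. They satisfy $\Re v=\log|1+v|$, so their real parts tend to $+\infty$ and their arguments tend to $\pi/2$ from below. Choose two of them with $\Re v<\Re v'$ and $\arg v<\arg v'$. By Hurwitz's theorem, for large $k$ the equation $(1+v)(1-v/k)^k=1$ has two roots in the upper half-plane satisfying the same inequalities. They give two sides in the upper half of $\Pi(c_*)$, which come in this order by Lemma~\ref{lem:arc}(2). So $\kappa<0$ at some vertex between them.
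\end{proof}

\section{The diagonals of the periodgon}

\begin{theorem}\label{thm:U}
For $2\leq d\leq k-1$, the set $U_d$ is a simply connected domain containing $0$.
\end{theorem}

\subsection{The boundary of $U_d$}
Let $D=\C\smallsetminus(I\cup\omega^{-d}I)$. Near a point of $D\smallsetminus\Omega$ we can remove from the polygon the triangle at the vertex which becomes undefined, as in Proposition~\ref{prop:slit}. So we always deal locally with a continuous family of simple polygons. Therefore $U_d$ is open, and it contains $0$.

For $c\in\partial U_d\cap D$, the segment $[V_0,V_d]$ lies in $\Pi(c)$ and has some vertices in its interior. We call them \emph{obstacles}. The exterior angle at an obstacle is nonpositive. We write $\phi_j=\phi+2\pi j/n$, and $v_j,y_j,\psi_j,q_j,X_j$ for the values at $re^{i\phi_j}$.

The map $c\mapsto\omega^dc$ sends $U_d$ to $U_{n-d}$ and reverses the segment. The map $c\mapsto\overline{\omega^dc}$ preserves $U_d$ and reflects the polygon. Using them, any obstacle $V_l$ can be brought to the case
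\begin{equation}\label{type}
0<l<d,\qquad\Im V_l>0.
\end{equation}

Assume \eqref{type}. By Lemma~\ref{lem:kappa}, we can choose $\phi$ so that $\phi_{l-1},\phi_l\in J$. The boundary of the polygon touches the oriented segment from the right at $V_l$. Hence the direction of the segment lies between those of the two adjacent sides:
$$V_d-V_0\in-ie^{-i\beta}\R^+,\qquad \psi_{l-1}\leq\beta\leq\psi_l.$$
So there is $\phi_*\in[\phi_{l-1},\phi_l]\cap N$ with $\psi(\phi_*)=\beta$, and $\beta<\pi/2$ by Lemma~\ref{lem:arc}(3). The segment thus goes to the left and downwards. Proposition~\ref{prop:order} gives
\begin{equation}\label{position}
0<\phi_0<\phi_l<\phi_d<2\pi-\phi_l.
\end{equation}
In particular $c$ belongs to the sector $S=\{0<\phi<\pi-\pi d/n\}$.

The rays $\R^+$ and $\omega^{-d}\R^+$ and the line $e^{-i\pi d/n}\R$ divide $\C$ into four open sectors. By symmetry, each of the four types of obstacle occurs in just one of them. Hence the parts of the dividing rays that lie in $D$ are contained in the component of $0$ in $U_d$, and in $S$ all obstacles satisfy \eqref{type}.

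On $S$, both $V_1-V_0$ and $V_d-V_0$ have negative real part. So
$$g=\arg\frac{V_d-V_0}{V_1-V_0}\in(-\pi,\pi)$$
is a bounded harmonic function on $S$. By Proposition~\ref{prop:order}, the side $[V_0,V_1]$ is part of a graph which bounds the polygon from above. Therefore $g>0$ on $U_d\cap S$.

\begin{lemma}\label{lem:g}
Let $c\in\partial U_d\cap S$. Then $g(c)>0$ if and only if $\kappa(\omega c)=\psi_0-\psi_1>0$.
\end{lemma}

\begin{proof}
If $g=0$, then $V_1$ is an obstacle, so $\psi_0\leq\psi_1$. Conversely, suppose $\psi_0\leq\psi_1$ and let $V_l$ be an obstacle. Since $N$ is an interval, $\psi_0\leq\dots\leq\psi_{l-1}\leq\beta$. By \eqref{side}, $y_0+\dots+y_{l-1}$ has argument $\beta$. Hence $\psi_0=\beta$ and $g=0$.
\end{proof}

\subsection{The radial movement of an obstacle}
The maximum principle will control the part of $\partial U_d$ where $g=0$. For the other part we need an estimate.

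\begin{proposition}\label{prop:key}
If $c\in\partial U_d\cap S$ and $g(c)>0$, then $tc\notin U_d$ for all $t>1$ close to $1$.
\end{proposition}

\begin{proof}
Let $V_l$ be an obstacle; then $l\geq2$. Denote by $v_*,y_*,\xi_*,q_*$ the values at $\phi_*$. By \eqref{side} and \eqref{d1}, the rates $r\partial_r\arg$ at which $V_l-V_0$ and $V_d-V_l$ rotate are
$$a_-=\Im\frac{\sum_{0\leq j<l}y_jq_j}{\sum_{0\leq j<l}y_j},\qquad a_+=\Im\frac{\sum_{l\leq j<d}y_jq_j}{\sum_{l\leq j<d}y_j}.$$
We show that $a_->\Im q_*\geq a_+$. It follows that $V_l$ crosses to the left of the segment when $r$ increases, so that the segment is not a diagonal.

\smallskip\noindent{\bf Preliminary bounds.}
By Lemma~\ref{lem:g}, $\psi_0>\psi_1$. So $N$ has a left endpoint $\phi_-\in(\phi_0,\phi_*]$. By Lemma~\ref{lem:arc}(4), $|\tau|>1$, and $\psi>\pi/4$ on $(0,\phi_*]$. The inequality $\Re y_*>1/k$ says that $v_*$ is inside the disk with diameter $[0,k]$. Hence
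$$\beta+\xi_*<\tfrac\pi2,\qquad\text{and}\qquad\xi<\tfrac\pi4\ \text{ on }(0,\phi_*].$$

On $[\frac{2\pi}n,\phi_*]$, formula \eqref{phi} gives
$$|v|\geq k\sin\xi\geq0.9\,k\xi\geq0.9\big(2\pi+\arg(1+v)\big).$$
Thus $|v|>5.6$, so $\arg(1+v)>\frac\pi4-\arcsin\frac1{5.6}>\frac12$. Substituting back,
\begin{equation}\label{six}
|v|>6\quad\text{on }[\tfrac{2\pi}n,\phi_*].
\end{equation}
This applies to $v_*$, since $\phi_*\geq\phi_1$.

Put $R=|v_*|$ and $\sigma=\cos\beta$. The inequality $\Re q_*\geq0$ implies $R^2/k\leq2\sigma^2-1+R\sigma$. Also $2k\log|1-v_*/k|\leq R^2/k-2R\sigma$. So
$$0<2\log|\tau|\leq\log(1+2R\sigma+R^2)-R\sigma+2\sigma^2-1.$$
For $R\geq6$ and $\frac7{12}\leq\sigma\leq1$, the right side decreases in both variables. At $(6,\frac7{12})$ it equals $\log44-\frac{275}{72}<0$. Therefore
\begin{equation}\label{cos}
\cos\beta<\tfrac7{12}.
\end{equation}

\smallskip\noindent{\bf Reduction to single sides.}
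The denominators of $a_\pm$ are positive multiples of $y_*$. So $a_\pm-\Im q_*$ is a positive multiple of the sum of the corresponding $\Im E_j$, where
$$E_j=\frac{y_j}{y_*}(q_j-q_*)=k\,y_j^2\,(\bar v_*-\bar v_j)\big(1-\tfrac1k+y_j+y_*\big).$$
If $\phi_j=\phi_*$, then $E_j=0$. For any other $\phi_j\in J$, let $\chi\in(-\frac\pi2,\frac\pi2)$ be the inclination of the line through $v_j$ and $v_*$, and put
$$\eta=\arg\big(1-\tfrac1k+y_j+y_*\big)\in(0,\tfrac\pi2),\qquad \Xi=2\psi_j-\chi+\eta.$$
As $\Re v$ increases, $E_j$ is a positive multiple of $e^{i\Xi}$ if $j<l$, and of $-e^{i\Xi}$ if $j\geq l$. We check that $0<\Xi<\pi$ in all cases.

\smallskip\noindent{\bf Case 1: $j<l$ and $\psi_j\leq\beta$, or $j\geq l$ and $\psi_j\geq\beta$.}
Both $v_j$ and $v_*$ are in the first quadrant, and the one with the larger real part has the larger argument. So $\frac\pi4<\psi_j\leq\chi<\frac\pi2$, which gives $0<\Xi<\pi$.

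\smallskip\noindent{\bf Case 2: $j\geq l$ and $\psi_j<\beta$.}
Here $\chi<\psi_j$, so $\Xi>0$. We have $\phi_j\notin N$, hence $\Re q_j<\Re q_*$. Also $\Im y_j<\Im y_*$, because $|y_j|<|y_*|$. By \eqref{q}, $\Re y_j<\Re y_*$. Therefore $\psi_j+\beta-\chi=\arg(y_*-y_j)<\frac\pi2$, and $\Xi<\pi$.

\smallskip\noindent{\bf Case 3: $j<l$ and $\psi_j>\beta$.}
Put $Y=|y_j|$, $\delta=\psi_j-\beta\in(0,\frac{3\pi}4)$ and $h=Y\sin\delta$. Let $\phi'\in(\phi_j,\phi_-]$ be the point where $\psi=\beta$, and let $v'$ be the value of $v$ there. Since $y_0+\dots+y_{l-1}$ has argument $\beta$,
$$h\leq\sum_m|y_m|\sin(\beta-\psi_m)=\sum_m\frac{\operatorname{dist}(v_m,e^{i\beta}\R)}{|v_m|^2},$$
where the sum is over the $m$ with $\phi'<\phi_m<\phi_*$. These have $m\geq1$, so $|v_m|>6$.

As $\xi$ increases, the ray from $k$ through $v_m$ meets $[v',v_*]$, and it does so beyond $v_m$. The meeting point is at distance at most $|k-v'|$ from $k$, and $|k-v'|\leq k$. Hence
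$$\operatorname{dist}(v_m,e^{i\beta}\R)\leq|k-v'|-|k-v_m|\leq k\log\frac{|k-v'|}{|k-v_m|}=\log\frac{|1+v_m|}{|1+v'|}.$$
On $[\phi',\phi_*]$ we have $\Re y\geq\Re y_*>1/k$, so $\partial_\phi\log|v|\geq n\Im y$. Comparing with \eqref{d3}, the last logarithm is at most $\log|v_m/v'|$. It is also at most $\log(1+|v_m|)$. Moreover $\partial_\phi|v|\geq n\sin\psi$, so consecutive $|v_m|$ differ by more than $\pi\sqrt2>4.4$.

The sum of a nonnegative unimodal function over points with this spacing is at most its maximum plus $1/4.4$ times its integral. We apply this to $t^{-2}\log(t/|v'|)$ for $t\geq\max(6,|v'|)$, and to $t^{-2}\log(1+t)$ for $t\geq6$. We obtain
\begin{gather*}
h\leq\Big(\frac1{6e}+\frac1{4.4}\Big)\frac1{|v'|}<0.29\,Y,\\
h\leq\frac{\log7}{36}+\frac1{4.4}\Big(\frac{\log7}6+\log\frac76\Big)<\frac16.
\end{gather*}
In particular $\delta<17^\circ$.

Let $\delta'=\psi_j-\chi=\arg(y_j-y_*)-\beta$. Then $\Xi=\beta+\delta+\delta'+\eta$, and $\sin\delta'=h/|y_j-y_*|>0$. So $\Xi>0$, and it suffices to show that $\delta+\delta'+\eta<90^\circ$. From $|y_*|<\frac16$, $\Re y_*>\frac1k$ and $\Re y_j\geq-h$ we get
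$$\tan\eta\leq\frac{Y+1/6}{1-h},\qquad\text{and}\qquad\delta'\leq\arcsin\frac h{Y-1/6}\quad\text{if }Y\geq\tfrac38.$$
By the mean value theorem and \eqref{d2}, $\chi=\frac\pi2-\xi-\arg(1+y)$ at some point of $[\phi_j,\phi_*]$. At this point $|y|\leq Y$ and $\frac\pi2-\xi>\beta$. So $\delta'\leq\delta+\arcsin Y$ if $Y\leq1$. These bounds cover all values of $Y$:
\begin{itemize}
\item If $Y\leq\frac38$, then $\delta+\delta'+\eta<17^\circ+40^\circ+32^\circ$.
\item If $\frac38\leq Y\leq\frac12$, then $\sin\delta'\leq0.522$ and $\tan\eta\leq0.8$, so $\delta+\delta'+\eta<17^\circ+32^\circ+39^\circ$.
\item If $Y\geq\frac12$, then $\sin\delta\leq\frac1{6Y}$ and $\sin\delta'\leq\frac1{4Y}$. Since $\arcsin t\leq\frac\pi3t$ on $[0,\frac12]$, we get $\delta+\delta'\leq25^\circ/Y$. On the other hand,
$$90^\circ-\eta\geq\arctan\tfrac5{8Y}\geq\tfrac1{2Y}\arctan\tfrac54>25^\circ/Y.$$
\end{itemize}

\smallskip
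Since $\phi_0\neq\phi_*$, the three cases give $a_->\Im q_*$. They also give $a_+\leq\Im q_*$ when $\phi_d\leq\pi$, because then $\phi_j\in J$ for all $0\leq j<d$.

\smallskip\noindent{\bf Segments ending in the lower half-plane.}
Suppose $\phi_d>\pi$. Write $V_l-V_d=iLe^{-i\beta}$ with $L>0$. Then
$$L\cos\beta=|\Im V_l|+|\Im V_d|,\qquad La_+=\Re\big((X_d-X_l)e^{i\beta}\big).$$
Note that $\phi_l<2\phi_*<2\xi_*<\frac\pi2$. By \eqref{X}, $|X_j|\leq|\Im V_j|/|\sin\phi_j|$ for $j=l,d$.

If $\cos\phi_d>0$, then $|\sin\phi_d|>\sin\phi_l$ by \eqref{position}. If $\cos\phi_d\leq0$, we use
$$\frac{c}{(w-c)^2}=\frac{(w^2+r^2)\Re c-2wr^2+i(w^2-r^2)\Im c}{|w-c|^4}$$
at the point $\omega^dc$. With \eqref{X}, it gives $\Re X_d<0$ and $|\Im X_d|\leq|\Im V_d|$. In both cases $\Re(X_de^{i\beta})\leq|\Im V_d|/\sin\phi_l$. Therefore
$$a_+\leq\frac{\cos\beta}{\sin\phi_l}.$$

By \eqref{q}, $\Im q_*\geq n\sin\beta/|v_*|$. The law of sines in the triangle $0,k,v_*$ gives
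$$|v_*|=\frac{k\sin\xi_*}{\sin(\beta+\xi_*)}\leq\frac{k\sin\xi_*}{\sin\beta}.$$
Since $n\phi_l>4\pi$, formula \eqref{phi} gives $k\xi_*<n\phi_l+\frac\pi2<\frac98n\phi_l$. By concavity of the sine, $k\sin\xi_*\leq\frac98n\sin\phi_l$. Using \eqref{cos}, we conclude that
$$\Im q_*\geq\frac{8\sin^2\beta}{9\sin\phi_l}>\frac{95}{162\sin\phi_l}>\frac7{12\sin\phi_l}>a_+.\qedhere$$
\end{proof}

\subsection{The topology of $U_d$}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Suppose that $U_d$ has a component $W$ not containing $0$. It lies in one of the four sectors, and by symmetry we may assume $W\subset S$. Then $\partial W\subset S\cup I$. As $c\in S$ approaches a point of $(c_*,\infty)$, the vector $V_1-V_0$ tends to a point of $-i\R^+$, so $\limsup g\leq0$. Since $g>0$ on $W$, the maximum principle gives a point of $\partial W\cap S$ where $g>0$.

By Lemma~\ref{lem:g}, there is then $c'\in W$ with $\kappa(\omega c')>0$. Let $c$ be the point of $[0,c']\smallsetminus U_d$ closest to $c'$. By Lemma~\ref{lem:kappa}, $\kappa(\omega c)>0$, so $g(c)>0$ by Lemma~\ref{lem:g}. This contradicts Proposition~\ref{prop:key}. Hence $U_d$ is connected.

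Suppose now that a Jordan curve in $U_d$ surrounds points outside $U_d$. They form a compact set, which meets neither the two unbounded slits of $D$ nor the rest of the dividing rays. By symmetry we may assume that its part $K$ in $S$ is nonempty. The set $K$ is compact, and it has a neighborhood $O\subset S$ with $O\smallsetminus K\subset U_d$. So $g>0$ on $O\smallsetminus K$, and by the minimum principle $g>0$ on $K$. A point of $K$ of maximal modulus contradicts Proposition~\ref{prop:key}. Hence $U_d$ is simply connected.
\end{proof}

\section{Perspectives}
Theorem~\ref{thm:main} describes each homoclinic surface, but not how the surfaces intersect one another. In particular we do not count the components of the set of structurally stable parameters. We have also not determined the smallest $k$ for which the periodgon at the parabolic point is non-convex.

\end{document}
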